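\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\begin{document}

\title{The Maximum Number of Connected Vertex Sets of a Graph of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest number of connected induced subgraphs in a $d$-regular graph of order $n$ grows like $(2c_d)^n$. In 2008, Bj\"orklund, Husfeldt, Kaski, and Koivisto proved a bound showing that $1-c_d$ is asymptotically at least $1/(d\,2^{d+1})$. In 2022, Haslegrave showed that $c_d$ tends to $1$ and asked how quickly it does so. We answer this question by proving that $1-c_d\sim 5/(d\,2^{d+1})$.
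\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A bound on the degrees of a graph forces most of its induced subgraphs to be disconnected. This paper determines the strength of that effect when the bound is large. Let $G$ be a finite simple graph of order $n$ with vertex set $V$. A nonempty set $U\subseteq V$ is a {\bf connected set} if it induces a connected subgraph, and $N(G)$ denotes the number of connected sets. Put
\[ c(G)=\tfrac12\,N(G)^{1/n}\qquad\text{and}\qquad c_d=\limsup_{n\to\infty}\,c(G),\]
where the upper limit is taken over connected $d$-regular graphs. Thus $c(G)^n$ is the probability that a random subset of $V$ is connected. A cycle, for example, has $n^2-n+1$ connected sets, so $c_2=1/2$.

The constants $c_d$ control the running times of exact algorithms for the traveling salesman problem \cite{BHKK}. Their study is reviewed in Section~\ref{sec:lit}. Haslegrave \cite[Section 4]{H1} asked how quickly $c_d$ approaches $1$. Our main result gives the rate, including its leading constant.

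\begin{theorem}\label{thm:main}
As $d\to\infty$,
\[ c_d=1-\Big(\frac52+o(1)\Big)\frac{1}{d\,2^d}.\]
The same formula holds if all graphs of maximum degree at most $d$ are admitted, or if only connected dominating sets are counted, or both.
\end{theorem}

One step resembles the proof of Vince's lower bound on the average size of a connected set \cite[Theorem 3.1]{V2}; see also \cite{H2}. He divides the connected sets containing a given set according to whether they contain one further vertex $x$, and he injects those that omit $x$ into those that contain it by adding $x$. We keep track of the sets that a similar injection misses. The outcome is a product formula, from which both halves of Theorem~\ref{thm:main} are derived.

The product formula (Theorem~\ref{thm:prod}) is in Section~\ref{sec:prod}. In Section~\ref{sec:con} it is applied to blow-ups of subdivided cubic graphs, which gives the lower bound on $c_d$ (Theorem~\ref{thm:con}). Sections~\ref{sec:wit}, \ref{sec:twins} and \ref{sec:pair} prepare for the upper bound. The result of Section~\ref{sec:wit} (Theorem~\ref{thm:wit}) bounds $N(G)$ in terms of local obstructions to connectivity. Section~\ref{sec:twins} groups together vertices with nearly equal neighborhoods. The result of Section~\ref{sec:pair} (Theorem~\ref{thm:pair}) is that, where isolated vertices are too unlikely to give the constant $5/2$, other small components make up the difference. The proof is completed in Section~\ref{sec:ub}, and Section~\ref{sec:open} poses two problems.

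Throughout, $\Gamma(X)$ is the set of vertices having a neighbor in $X$, and $\partial X=\Gamma(X)\setminus X$. A random subset is always chosen uniformly. We use Harris' inequality \cite{Ha}: two increasing events, or two decreasing events, determined by a random subset are nonnegatively correlated.

\section{Previous results}\label{sec:lit}

A connected set with at least two vertices has no isolated vertex. Combining this fact with Shearer's entropy lemma, Bj\"orklund, Husfeldt, Kaski, and Koivisto \cite{BHKK} proved that
\[N(G)\le (2^{d+1}-1)^{n/(d+1)}+n\]
for maximum degree $d$. Hence $1-c_d\ge(\frac12-o(1))/(d\,2^d)$. Their bound for connected dominating sets has $1$ in place of $\frac12$. Kangas, Kaski, Korhonen, and Koivisto \cite{K} used a computer search to obtain the upper bounds $O(1.9351^n)$, $O(1.9812^n)$ and $O(1.9940^n)$ for $d=3,4,5$. They also gave constructions for these degrees. Cambie, Goedgebeur, and Jooken \cite{CGJ} improved the constructions by means of Moore graphs, and gave upper bounds that are conditional on a conjecture.

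Vince \cite{V1} asked for the value of $c_3$. In response, Haslegrave \cite{H1} bounded every $c_d$ from above by revealing the vertices one at a time. For large $d$ his bound again has the constant $\frac12$. He also showed, using powers of cycles, that $1-c_d=O(1/d)$. We know of no earlier determination of the order of magnitude of $1-c_d$. Theorem~\ref{thm:main} raises the constant $\frac12$ to $\frac52$ and shows that it cannot be raised further. It is an asymptotic statement, and does not determine $c_d$ for any particular $d$.

\section{The Number of Transversals Containing a Given Set}\label{sec:prod}

Let $\mathcal S$ be a family of nonempty subsets of $\Omega=\{x_1,\dots,x_m\}$. A {\bf transversal} is a subset of $\Omega$ that meets every member of $\mathcal S$. An element $x$ is {\bf essential} in a transversal $U$ if $U\cap S=\{x\}$ for some $S\in\mathcal S$. Essential elements play the part that cut-vertices play in \cite{V2}. Let $\mathcal T_i$ be the collection of transversals containing $\{x_1,\dots,x_i\}$, and let $\theta_i$ be the proportion of members of $\mathcal T_i$ in which $x_i$ is essential.

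\begin{theorem}\label{thm:prod}
A random subset of $\Omega$ is a transversal with probability
\[\prod_{i=1}^m\Big(1-\frac{\theta_i}{2}\Big).\]
\end{theorem}

\begin{proof}
The map $U\mapsto U\cup\{x_i\}$ is an injection from $\mathcal T_{i-1}\setminus\mathcal T_i$ to $\mathcal T_i$. Its image consists of the members in which $x_i$ is not essential. Therefore $|\mathcal T_{i-1}|=(2-\theta_i)|\mathcal T_i|$. Multiply these equations and use $|\mathcal T_m|=1$.
\end{proof}

\begin{cor}\label{cor:low}
If $\sum_{S\ni x}2^{-|S|}\le\sigma<1$ for all $x\in\Omega$, then a random subset of $\Omega$ is a transversal with probability at least
\[\exp\Big(-\frac1{1-\sigma}\sum_{S\in\mathcal S}2^{-|S|}\Big).\]
\end{cor}

\begin{proof}
If $U\in\mathcal T_i$ and $U\cap S=\{x_i\}$, then $x_i$ is the first element of $S$. For fixed $S$, adding the subsets of $S\setminus\{x_i\}$ to such sets $U$ produces distinct members of $\mathcal T_i$. These sets $U$ therefore form a proportion at most $2^{1-|S|}$ of $\mathcal T_i$. So $\theta_i/2$ is at most the sum of $2^{-|S|}$ over the sets $S$ with first element $x_i$. Now use $1-t\ge e^{-t/(1-\sigma)}$ for $0\le t\le\sigma$.
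\end{proof}

\section{Graphs With Many Connected Sets}\label{sec:con}

There is a constant $h>0$ for which there exist cubic bipartite graphs $H$ of arbitrarily large order and girth such that every set of $j\le|H|/2$ vertices has at least $hj$ edges leaving it. One may take Morgenstern's cubic Ramanujan graphs \cite{M}, passing to bipartite double covers if necessary. Fix an integer $j_0\ge 12/h$ and such a graph $H$ of girth greater than $j_0+1$.

Color the edges of $H$ properly with colors $1,2,3$, and write $d=d_1+d_2+d_3$ with each $d_i\ge\lfloor d/3\rfloor$. Let $H'$ be obtained by subdividing each edge of $H$ once, and call the original vertices {\bf branch vertices}. Give the branch vertices weight $\lfloor d/2\rfloor$ on one side of $H$ and $\lceil d/2\rceil$ on the other. Give the vertex on an edge of color $i$ weight $d_i$. To form $G$, replace each vertex of $H'$ by an independent set whose size is its weight, and each edge by a complete bipartite graph. Then $G$ is connected and $d$-regular, and
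\[n=d\,|H|,\qquad |H'|=\frac52|H|=\frac{5n}{2d}.\]

\begin{theorem}\label{thm:con}
For large $d$, the number of connected dominating sets of $G$ is at least
\[2^n\exp\Big(-\big(1+O(2^{-d/6})\big)\frac{5n}{2d\,2^d}\Big),\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
For each connected set $C$ of $H'$ containing at most half of the branch vertices, let $S_C\subseteq V(G)$ be the union of the independent sets that replace $\partial C$. Let $U$ be a transversal of the sets $S_C$. Taking $|C|=1$ shows that every vertex of $G$ has a neighbor in $U$. Let $U'$ be the projection of $U$ to $H'$. If $U'$ were disconnected, then one of its components $C$ would contain at most half of the branch vertices, and $U$ would miss $S_C$. Hence $U'$ is connected. It has at least two vertices, so $U$ is a connected dominating set.

If $|C|=1$, then $|S_C|=d$. Otherwise $C$ contains $j\ge1$ branch vertices, and these form a connected set of $H$. Each edge of $H$ leaving this set supplies a vertex of $\partial C$: the subdividing vertex if that is not in $C$, and the far end if it is. No vertex is supplied more than three times, so $|\partial C|\ge hj/3$, which is at least $4$ for $j>j_0$. For $j\le j_0$ the girth condition shows that there are $j+2$ such edges and that they supply distinct vertices. If $j=1$, one of the three is a branch vertex. Consequently, for $|C|\ge2$,
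\[|S_C|\ge\max\Big\{\frac{7d}6-3,\ \frac{hj}3\Big\lfloor\frac d3\Big\rfloor\Big\}.\]

Since $|C|\le 4j$ and $H'$ has maximum degree $3$, at most $a^j$ of these sets with $j$ branch vertices contain a given vertex $y$, where $a$ is an absolute constant. Summing separately over $j\le j_0$ and $j>j_0$ gives
\[\sum_{C\ni y,\ |C|\ge2}2^{-|S_C|}=O(2^{-7d/6}).\]
Thus $\sum_C2^{-|S_C|}\le|H'|\big(2^{-d}+O(2^{-7d/6})\big)$. If $y\in\partial C$, then $C$ contains one of the at most three neighbors of $y$. So Corollary~\ref{cor:low} applies with $\sigma=O(2^{-d})$.
\end{proof}

\section{An Inequality for Local Obstructions to Connectivity}\label{sec:wit}

From now on $G$ is any $d$-regular graph of order $n$, and $U,W$ are independent random subsets of $V$. A {\bf test} is a pair $(v,C)$ such that $v\in C$ and $C\cup\partial C$ lies within distance $4$ of $v$. Fix a list of tests and a linear order on $V$. Call $v$ a {\bf witness} if $v\in W$ and $U\cap\partial C=\emptyset$ for some listed test $(v,C)$. A witness is {\bf final} if no later vertex within distance $8$ of it is a witness. Let $\Lambda$ be $2^d$ times the expected number of final witnesses.

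\begin{theorem}\label{thm:wit}
We have $N(G)\le 2^n\exp(-2^{-d}\Lambda)+O_d(n)$.
\end{theorem}

\begin{proof}
Suppose first that $W$ is taken equal to $U$. If there is a witness, then $U$ has a component with at most $d^5$ vertices. Only $O_d(n)$ connected sets are that small. It therefore suffices to bound the probability $p$ that there is no witness when $W=U$.

We make $W$ independent of $U$ one vertex $x$ at a time; compare the double cover argument of Zhao \cite{Z}. Fix all choices at the other vertices, and let $a,b\in\{0,1\}$ indicate whether $x\in W$ and whether $x\in U$. The indicator that $x$ is not a witness is a nonincreasing function $f(a)$. The indicator that no other vertex is a witness is a nondecreasing function $g(b)$. Since
\[\frac{f(0)g(0)+f(1)g(1)}2\le\frac{f(0)+f(1)}2\cdot\frac{g(0)+g(1)}2,\]
the change does not decrease the probability of no witness. So $p$ is at most that probability for independent $U$ and $W$.

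Let $V'=\{v':v\in V\}$ be a copy of $V$, and let $\Omega=V'\cup V$, with $V'$ listed first and in the given order. There is no witness exactly when $\{v':v\notin W\}\cup U$ is a transversal of the sets $\{v'\}\cup\partial C$, one for each listed test. For $x_i=v'$, the quantity in Theorem~\ref{thm:prod} is
\[\frac{\theta_i}2=\Prob(v\text{ is a witness}\mid\mathcal N\cap\mathcal R).\]
Here $\mathcal N$ is the event that no later vertex within distance $8$ of $v$ is a witness, and $\mathcal R$ is the same event for the remaining later vertices.

The next step follows proofs of Janson's inequality \cite{BS,RW}. Condition on whether $v\in W$ and on the part of $U$ within distance $4$ of $v$. This decides whether $v$ is a witness, and it is independent of $\mathcal R$. Both $\mathcal N$ and $\mathcal R$ are increasing in the remaining coordinates of $U$ and $V\setminus W$. By Harris' inequality,
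\[\Prob(\{v\text{ is a witness}\}\cap\mathcal N\cap\mathcal R)\ge\Prob(v\text{ is a final witness})\,\Prob(\mathcal R).\]
Hence $\theta_i/2\ge\Prob(v\text{ is a final witness})$, and Theorem~\ref{thm:prod} gives $p\le\exp(-2^{-d}\Lambda)$.
\end{proof}

\section{Near Twins}\label{sec:twins}

Fix $0<\varepsilon<1$ and let $d$ be large. The notation $O(\cdot)$ and $o(\cdot)$ refers to $d\to\infty$. It may depend on $\varepsilon$, but it is uniform in $G$ and in the parts of $G$ being considered. Put
\[r=d^{0.1},\qquad R=100r,\qquad\lambda(E)=2^d\,\Prob(E).\]
Let $I_v$ be the event that $v\in W$ and $U\cap\Gamma(v)=\emptyset$, so that $\lambda(I_v)=1/2$.

The function $\rho(u,v)=|\Gamma(u)\setminus\Gamma(v)|$ is a pseudometric, because $G$ is regular. Consider the components of the relation $\rho\le r$. A component of $\rho$-diameter at most $R$ is a {\bf whole cluster}, and any one of its vertices is chosen as its {\bf center}. In each other component choose a maximal set of centers at mutual $\rho$-distance greater than $r$. Assign each vertex of the component to a center within $\rho$-distance $r$. The resulting parts are {\bf fragments}.

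Whole clusters and fragments are together called {\bf clusters}, and they partition $V$. The center of $K$ is denoted $z_K$. The {\bf active} vertices are the vertices of whole clusters and the centers of fragments. Define
\[E_K=\bigcup_{v\in K\text{ active}}I_v\qquad\text{and}\qquad\kappa_K=\lambda(E_K).\]

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Any two vertices of a cluster $K$ satisfy $\rho\le R$ and have a common neighbor. Moreover $|K|\le2d$.
\item If $u,v$ are active vertices of different clusters, then $\lambda(I_u\cap I_v)\le2^{-r}$.
\item Always $\kappa_K\ge1/2$. If $K$ is whole, then $\kappa_K\ge1-2^{-|K|}$.
\item A vertex of a fragment is within $\rho$-distance $R$ of at least ten centers.
\item If some vertex of a cluster $K$ has at least $2R$ neighbors in a cluster $A$, then every vertex of $A$ has at most $2R$ non-neighbors in $K$.
\end{enumerate}
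\end{lemma}

\begin{proof}
Every vertex of $K$ has at least $d-R$ neighbors in $\Gamma(z_K)$, so $|K|(d-R)\le d^2$. The rest of (1) is clear. Item (2) follows from $\rho(u,v)>r$, and (3) follows by conditioning on $W$.

For (4), let $x$ be the vertex. A chain with steps $\rho\le r$ leads from $x$ to a vertex at $\rho$-distance more than $50r$. For each $0\le i\le9$ it contains a vertex whose $\rho$-distance from $x$ is in $[4ir,4ir+r]$. The center of that vertex has $\rho$-distance in $[4ir-r,4ir+2r]$, and these ten intervals are disjoint.

For (5), let $A'$ be the set of neighbors in $A$ of the given vertex, and let $K'$ be the set of non-neighbors in $K$ of some $u\in A$. Each vertex of $K'$ is adjacent to all but at most $R$ vertices of $A'$. Each vertex of $A'$ is adjacent to at most $R$ vertices of $K'$. So $|K'|(|A'|-R)\le|A'|R$, which gives $|K'|\le2R$.
\end{proof}

A cluster is {\bf large} if it has at least $d^{0.9}$ vertices, and {\bf small} otherwise. Two large clusters, possibly equal, are {\bf joined} if a vertex of one has at least $2R$ neighbors in the other. By two applications of (5), every vertex of either then has at most $2R$ non-neighbors in the other.

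For a large cluster $A$, the {\bf core} $S(A)$ is the set of vertices with at most $d^{0.6}$ non-neighbors in $A$. A large cluster meets $S(A)$ if and only if it is joined to $A$. Counting non-adjacent pairs between $A$ and $\Gamma(u)$ gives
\begin{equation}\label{eq:core}
|\Gamma(u)\setminus S(A)|\le|A|R/d^{0.6}=O(d^{0.5})\qquad\text{for }u\in A.
\end{equation}
Let $J(A)$ be the set of clusters whose center has at most $2d^{0.6}$ non-neighbors in $A$. It includes every cluster that meets $S(A)$. Finally, put
\[s(A)=\sum_{K\in J(A)}\kappa_K.\]

\begin{lemma}\label{lem:sets}
Consider a nonempty family of $d$-element subsets of $V$ whose union has size $d+j$ and whose intersection has size $d-t$. If $E$ is the event that $U$ misses some member, then $\lambda(E)\ge2-2^{-j}$ and $\lambda(E)\ge2-2^{-t}$.
\end{lemma}

\begin{proof}
Both bounds hold for a single set. We add the other sets one at a time.

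Suppose that the union $Y$ has size $d+j$ and that the next set $S$ enlarges it by $i\ge1$. Then $|Y\setminus S|=j+i$, and each earlier set contains at least $i$ elements of $Y\setminus S$. If $U$ misses $S$ and contains at least $j+1$ elements of $Y\setminus S$, then it meets every earlier set. This has probability at least $2^{-d}2^{-j}(1-2^{-i})$, so $\lambda(E)$ increases by at least $2^{-j}-2^{-j-i}$.

Suppose that $S$ removes $i\ge1$ elements from the intersection. If $U$ misses $S$ and contains one of these elements, then it meets every earlier set. So $\lambda(E)$ increases by at least $1-2^{-i}\ge2^{-t}-2^{-t-i}$.
\end{proof}

\begin{lemma}\label{lem:whole}
Let $K$ be a whole cluster.
\begin{enumerate}
\item If $j\in\{1,2\}$ and $\kappa_K\le2^j-\varepsilon/2$, then there is a set $\Theta_K\supseteq\Gamma(z_K)$ of size $d+O(R)$ outside which each vertex of $K$ has fewer than $j$ neighbors.
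\item If $K$ is large, then each of the numbers
\[\Ex\big[2^{d-|\Gamma(K\cap U)|}\,\mathbf 1_{|K\cap U|>2R}\big]\qquad\text{and}\qquad2^{|S(K)|-d}\]
is at least $2-\kappa_K-o(1)$.
\item If $K$ is large and joined to itself, then $\kappa_K\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with $v_1=z_K$. For as long as possible, choose a further vertex of $K$ having at least $j$ neighbors outside the neighborhoods of those already chosen. The chosen vertices $v_1,\dots,v_m$ have mutual $\rho$-distance at least $j$. So $\lambda(I_{v_a}\cap I_{v_b})\le2^{-j-2}$ for $a\ne b$, and the Cauchy--Schwarz inequality gives
\[\kappa_K\ge\frac{(m/2)^2}{m/2+m(m-1)2^{-j-2}}=\frac m{2+(m-1)2^{-j}}.\]
The right side tends to $2^j$ as $m\to\infty$, so $m=O(1)$. Take $\Theta_K=\bigcup_a\Gamma(v_a)$.

(2) Condition on $W$ and apply Lemma~\ref{lem:sets} to the sets $\Gamma(v)$ with $v\in K\cap W$. We have $|K\cap W|>2R$ with probability $1-o(1)$, and $W$ has the same distribution as $U$. So the union bound of that lemma gives the first claim. Next, $\Gamma(K)\setminus S(K)$ has at most $2d^2$ vertices, and each has more than $d^{0.6}$ non-neighbors in $K$. With probability $1-o(1)$, each has a non-neighbor in $K\cap W$. The common neighbors of $K\cap W$ then lie in $S(K)$, and the intersection bound gives the second claim.

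(3) A greedy choice gives a clique of order $20$ in $K$. For $v$ in this clique the events $I_v\cap\{v\in U\}$ are disjoint, and each has $\lambda=1/4$.
\end{proof}

\section{An Inequality for Joined Clusters}\label{sec:pair}

In the graphs of Section~\ref{sec:con}, joined clusters satisfy $s(A)+s(B)=2+3-o(1)$. This section treats pairs for which the sum is smaller.

Say that a set $Z$ is {\bf cut off} if $U\cap Z\ne\emptyset$ and no edge joins $U\cap Z$ to $U\setminus Z$. A vertex is {\bf weak} if some set within distance $10$ of it is cut off with probability at least $2^{r-d}$. A nonempty set $Z$ is cut off with probability at least $2^{-|\partial Z|-1}$. Hence
\begin{equation}\label{eq:strong}
|\partial Z|\ge d-r-1
\end{equation}
whenever $Z$ is nonempty and lies within distance $10$ of a vertex that is not weak.

\begin{definition}
A pair of joined clusters $A,B$ is {\bf sound} if each contains a vertex that is not weak. It is {\bf deficient} if, in addition,
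\[\delta=\delta(A,B)=5-s(A)-s(B)\ge\varepsilon.\]
\end{definition}

Write $\omega_K=\min\{1,2-\kappa_K\}$.

\begin{lemma}\label{lem:struct}
Let $A,B$ be a deficient pair. Then $A\ne B$, both have fewer than $0.99d$ vertices, and all clusters meeting $S(A)\cup S(B)$ are whole. Besides $B$, exactly one cluster $P$ is joined to $A$. Besides $A$, exactly one cluster $Q$ is joined to $B$. Neither $P$ nor $Q$ is $A$ or $B$. If $T_A$ and $T_B$ are the unions of the small clusters meeting $S(A)$ and $S(B)$, respectively, then
\begin{equation}\label{eq:omega}
\omega_A\,\omega_B\,\omega_P\,\omega_Q\,2^{-|T_A|-|T_B|}\ge\delta-o(1).
\end{equation}
\end{lemma}

\begin{proof}
If a fragment met $S(A)$, then Lemma~\ref{lem:basic}(4) would give ten members of $J(A)$, and so $s(A)\ge5$. The same holds for $B$. Thus all clusters meeting the two cores are whole, and each core meets at most nine clusters. Since $A\in J(B)$ and $B\in J(A)$, Lemma~\ref{lem:whole}(3) shows that neither is joined to itself. In particular $A\ne B$.

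Suppose that $|B|\ge0.99d$. Let $Z$ be the union of $B$ and the clusters meeting $S(B)$. We have $|B|\le d+2R$, and every vertex of $Z\setminus B$ has at least $|B|-2d^{0.6}$ neighbors in $B$. Counting edges gives $|Z|\le2d+o(d)$. Both $s(A)$ and $s(B)$ are at least $1-o(1)$, so both are at most $4-\varepsilon/2$. Therefore Lemma~\ref{lem:whole}(1) applies with $j=2$ to every cluster $K\subseteq Z$. Put $\Theta=\bigcup_{K\subseteq Z}\Theta_K\setminus Z$.

By \eqref{eq:core}, the cluster $B$ contributes $o(d)$ vertices to $\Theta$. Each other cluster contributes at most $0.01d+o(d)$, so $|\Theta|\le0.09d+o(d)$. At most $|Z|$ edges run from $Z$ to $V\setminus(Z\cup\Theta)$. By Harris' inequality, the probability that none of them has both ends in $U$ is at least $(3/4)^{|Z|}$. Since $(3/4)^2>2^{-0.831}$, the set $Z$ is cut off with probability at least
\[2^{-|\Theta|}\big((3/4)^{|Z|}-2^{-|Z|}\big)\ge2^{-0.93d}.\]
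This makes every vertex of $B$ weak, a contradiction. So $|B|<0.99d$, and likewise $|A|<0.99d$.

By \eqref{eq:core}, some cluster $P\ne B$ meeting $S(A)$ now has at least $d/1000$ vertices. It is large and joined to $A$. Choose $Q$ for $B$ in the same way. For the moment let $T_A$ be the union of all clusters other than $B,P$ that meet $S(A)$, and define $T_B$ similarly. Lemma~\ref{lem:basic}(3) gives
\[\sum_{K=A,B,P,Q}(1-\omega_K)+\sum_{K\subseteq T_A}(1-2^{-|K|})+\sum_{K\subseteq T_B}(1-2^{-|K|})\le s(A)+s(B)-4+o(1).\]
The right side is $1-\delta+o(1)$. The inequality $\prod(1-t_i)\ge1-\sum t_i$, valid for $t_i\in[0,1]$, now yields \eqref{eq:omega}. In particular $|T_A|+|T_B|=O(1)$, so these sets contain no large cluster.
\end{proof}

By \eqref{eq:omega}, each of the four numbers $\omega_K$ is at least $\varepsilon/2$. Also $S(A)\subseteq B\cup P\cup T_A$ and $S(B)\subseteq A\cup Q\cup T_B$. Lemma~\ref{lem:whole} therefore gives
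\begin{gather}
|\Gamma(K)|\le d+O(R)\qquad\text{for }K=A,B,P,Q,\label{eq:tame}\\
2^{|B|+|P|-d}\ge(1-o(1))\,\omega_A2^{-|T_A|},\qquad2^{|A|+|Q|-d}\ge(1-o(1))\,\omega_B2^{-|T_B|}.\label{eq:size}
\end{gather}

Let $\mathcal X$ be the collection of all sets $P\cup A$ and $B\cup Q$ arising from deficient pairs. For each $X\in\mathcal X$, choose one of its two clusters as its {\bf home}. Consider the tests $(v,C)$ such that $C\subseteq X$ has more than $2R$ vertices in each of the two clusters, and $v\in C$ lies in the home. Let $F_X$ be the event that one of these tests produces a witness.

\begin{theorem}\label{thm:pair}
For a deficient pair $A,B$, with $X=P\cup A$ and $X'=B\cup Q$,
\[2^{-|T_B|}\lambda(F_X)+2^{-|T_A|}\lambda(F_{X'})\ge(2-o(1))\,\delta.\]
\end{theorem}

\begin{proof}
Condition on $C=U\cap X$, and suppose that $C$ has more than $2R$ vertices in each of $P$ and $A$. Then $A\subseteq\Gamma(C\cap P)$ and $P\subseteq\Gamma(C\cap A)$. Hence
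\[|\Gamma(C)\setminus X|\le|\Gamma(C\cap P)|-|A|+|\Gamma(C\cap A)|-|P|.\]
The event $F_X$ occurs if $U$ misses $\Gamma(C)\setminus X$ and $W$ meets $C$ in the home. The second condition is independent of the first and has probability $1-o(1)$. The sets $U\cap P$ and $U\cap A$ are independent, so Lemma~\ref{lem:whole}(2) gives
\[\lambda(F_X)\ge(1-o(1))\,\omega_P\,\omega_A\,2^{|A|+|P|-d}.\]
In the same way, $\lambda(F_{X'})\ge(1-o(1))\,\omega_Q\,\omega_B\,2^{|B|+|Q|-d}$. By \eqref{eq:size} and \eqref{eq:omega}, the product of the two terms in the theorem is at least
\[(1-o(1))\,\omega_P\,\omega_Q\,\omega_A^2\,\omega_B^2\,2^{-2|T_A|-2|T_B|}\ge(1-o(1))\,\delta^2.\]
The arithmetic-geometric mean inequality completes the proof.
\end{proof}

To add these contributions to those of the events $E_K$, we must check that they do not count the same outcomes.

\begin{lemma}\label{lem:overlap}
Let $X=P\cup A$ arise from the deficient pair $A,B$. Then $\lambda(F_X\cap I_z)\le2^{-r}$ for every vertex $z\notin T_B$, and $\lambda(F_X\cap F_Y)\le2^{-r}$ for every $Y\in\mathcal X$ other than $X$.
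\end{lemma}

\begin{proof}
In the first statement put $Y=\{z\}$. By \eqref{eq:tame}, in either statement the event in question implies that $U$ has only $O(R)$ vertices in $\partial X\cup\partial Y$. Its probability is thus at most $2^{-|\partial X\cup\partial Y|}d^{O(R)}$. This suffices if $|\partial X\cup\partial Y|\ge d+d^{0.2}$, so assume otherwise. Both boundaries have size at least $d-r-1$ by \eqref{eq:strong}. They therefore differ in at most $3d^{0.2}$ vertices.

Since $B\subseteq\partial X$, all but at most $3d^{0.2}$ vertices of $B$ lie in $\partial Y$. If $Y=\{z\}$, then $z\in S(B)$, and so $z\in A\cup Q$. If $Y\in\mathcal X$, then by \eqref{eq:tame} the center of one of its clusters has at least $|B|/3$ neighbors in $B$. That cluster is joined to $B$, so it is $A$ or $Q$.
\vskip 1mm

{\it Case 1.} Assume that $z\in A$ or $A\subseteq Y$. If $z\in A$, then $\partial Y$ contains all but at most $2R$ vertices of $P$. This is impossible, as $P$ is large and disjoint from $\partial X$. If $A\subseteq Y$, then the other cluster of $Y$ is joined to $A$. It is not $B$, because $\partial Y$ meets $B$. So it is $P$, contrary to $Y\ne X$.
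\vskip 1mm

{\it Case 2.} Assume that $z\in Q$ or $Q\subseteq Y$. Put $Z=X\cup B\cup Q\cup Y$. Then $\partial Z$ is covered by the four sets
\[\Gamma(P)\setminus A,\qquad\Gamma(A)\setminus(B\cup P),\qquad\Gamma(B)\setminus(A\cup Q),\qquad\partial(Q\cup Y)\setminus\partial X.\]
By \eqref{eq:tame}, the first has size at most $d-|A|+O(R)$ and the last has size $O(d^{0.2})$. By \eqref{eq:tame} and \eqref{eq:size}, the other two have size $O(R)$. Hence $|\partial Z|\le d-d^{0.9}+O(d^{0.2})$. But $Z$ lies within distance $10$ of every vertex of $A$, which contradicts \eqref{eq:strong}.
\end{proof}

\section{Proof of the Upper Bound Theorem}\label{sec:ub}

\begin{theorem}\label{thm:ub}
For every $\varepsilon>0$ and all sufficiently large $d$, every $d$-regular graph $G$ of order $n$ satisfies
\[N(G)\le2^n\exp\Big(-\Big(\frac52-\varepsilon\Big)\frac n{d\,2^d}\Big)+O_d(n).\]
\end{theorem}

\begin{proof}
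We may assume that $\varepsilon<1$. There are two cases.
\vskip 1mm

{\it Case 1.} At least $n/d$ vertices are weak. Choose at least $n/d^{24}$ of them at mutual distance greater than $22$. The corresponding sets are cut off independently, each with probability at least $2^{r-d}$. A connected set $U$ with more than $d^{11}$ vertices cuts off none of them. Thus
\[N(G)\le2^n\exp\big(-2^{r-d}n/d^{24}\big)+O_d(n),\]
which is stronger than required.
\vskip 1mm

{\it Case 2.} Fewer than $n/d$ vertices are weak. List the tests $(v,\{v\})$ for active $v$, together with the tests defining the events $F_X$. Order the vertices cluster by cluster, with the small clusters last. By Theorem~\ref{thm:wit} it suffices to prove that $\Lambda\ge(5/2-\varepsilon)n/d$.

Call the events $E_K$ and $F_X$ {\bf basic}, and regard $K$ as the home of $E_K$. Two basic events are {\bf close} if their homes are at distance at most $8$. Each is close to at most $d^{O(1)}$ others. For a basic event $E$, let $E^*$ be the event that $E$ occurs and no other close basic event occurs. There is one exception: for $E=E_K$ with $K$ small, the events $F_X$ are disregarded.

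If $E^*$ occurs, then the last witness in the home of $E$ is final. The exception does no harm here, since each $F_X$ has a large home, and large clusters precede small ones. Starred events with the same home are disjoint. Therefore
\[\Lambda\ge\sum_K\lambda(E_K^*)+\sum_{X\in\mathcal X}\lambda(F_X^*).\]
Since $d^{O(1)}2^{-r}=o(1)$, Lemmas~\ref{lem:basic} and \ref{lem:overlap} give $\lambda(E_K^*)\ge(1-o(1))\kappa_K$. If $X=P\cup A$ arises from the deficient pair $A,B$, then the event $W\cap T_B=\emptyset$ is independent of $F_X$ and excludes $I_z$ for all $z\in T_B$. So Lemma~\ref{lem:overlap} also gives
\[\lambda(F_X^*)\ge2^{-|T_B|}\lambda(F_X)-o(1).\]
A set $X$ arises from at most two unordered deficient pairs, because $A$ is one of its two clusters and $B$ is then determined. Theorem~\ref{thm:pair} now yields
\begin{equation}\label{eq:Lambda}
\Lambda\ge(1-o(1))\Big(\sum_K\kappa_K+\sum_{\{A,B\}\text{ deficient}}\delta(A,B)\Big).
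\end{equation}

If there are at least $6n/d$ clusters, the first sum is at least $3n/d$ and we are done. So assume that there are fewer. Then the small clusters contain $o(n)$ vertices in all, and so do the clusters consisting entirely of weak vertices. Together with \eqref{eq:core}, this shows that all but $o(nd)$ edges lie between sound pairs. Summing over ordered pairs,
\begin{equation}\label{eq:edges}
\sum_{(A,B)\text{ sound}}|A||B|\ge(1-o(1))\,nd.
\end{equation}

The center of each $K\in J(A)$ has at least $(1-o(1))|A|$ neighbors in $A$, and it has $d$ neighbors in all. Hence
\[d\sum_K\kappa_K\ge(1-o(1))\sum_{A\text{ large}}|A|\,s(A).\]
Similarly, the clusters joined to $A$ have total size at most $(1+o(1))d$. Consequently
\[\sum_K\kappa_K\ge\frac{1-o(1)}{2d^2}\sum_{(A,B)\text{ sound}}|A||B|\big(s(A)+s(B)\big).\]
Since $|A||B|\le d^2$ for a deficient pair, the second sum in \eqref{eq:Lambda} is at least
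\[\frac1{2d^2}\sum_{(A,B)\text{ deficient}}|A||B|\,\delta(A,B).\]
When these two bounds are added, the coefficient of $|A||B|$ for each sound pair is at least $(1-o(1))(5-\varepsilon)/(2d^2)$. By \eqref{eq:Lambda} and \eqref{eq:edges},
\[\Lambda\ge(1-o(1))\,\frac{5-\varepsilon}2\cdot\frac nd\ge\Big(\frac52-\varepsilon\Big)\frac nd.\qedhere\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Theorem~\ref{thm:con} gives the lower bound on $c_d$, even for connected dominating sets of regular graphs. Theorem~\ref{thm:ub} gives the upper bound for regular graphs.

It remains to consider a graph of maximum degree at most $d$. Add an isolated vertex, if necessary, to make $dn$ even. Add edges until the vertices of degree less than $d$ are pairwise adjacent. The number of missing edge ends is now even and at most $d^2$. Pair them off. For each pair take a new copy of $K_{d+1}$ with one edge deleted, and attach the pair to the two ends of the deleted edge. The result is $d$-regular, has $n+O_d(1)$ vertices, and has at least as many connected sets. So Theorem~\ref{thm:ub} gives the same upper bound.
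\end{proof}

\section{Two Open Problems}\label{sec:open}

The proof of Theorem~\ref{thm:ub} shows that a nearly extremal graph consists mostly of large clusters, but it does not identify how they are arranged. In the graphs of Section~\ref{sec:con}, the sizes of the independent sets can be varied somewhat without affecting the constant $5/2$. We do not know whether this is the only freedom.

\begin{question}
Suppose that $d\to\infty$, that $n$ is sufficiently large in terms of $d$, and that $G$ is $d$-regular with $1-c(G)\sim5/(d\,2^{d+1})$. Must $G$ differ in $o(nd)$ edges from a blow-up of a subdivided cubic graph?
\end{question}

The relative error in Theorem~\ref{thm:con} is exponentially small in $d$. Our upper bound is much less precise, and the value of $d$ at which it takes effect is very large.

\begin{question}
Is there a constant $\alpha>1$ such that $c_d=1-5/(d\,2^{d+1})+O(2^{-\alpha d})$?
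\end{question}

\end{document}
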